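\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\conv}{\mathsf{Conv}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}

\title{Sharp Truthfulness Characterizations Via Planar Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frongillo and Kash showed that an affine score is truthful exactly when it is built from a convex function and a selection of its subgradients. We sharpen this characterization for real-valued scores on convex type spaces of any dimension. The subgradient condition can be replaced by weak monotonicity, on all convex type spaces, if and only if every planar projection of the set of feasible allocations has area zero. This extends the Saks--Yu theorem from finite allocation sets to the largest possible class, which contains all countable sets and all Euclidean sets of Hausdorff dimension below two. The result follows from an exact formula: the supremum of the circulation of monotone maps from a convex polygon $P$ into an arbitrary planar set $\X$ is $2\sqrt{|P|\,|\X|}$. We give applications to property elicitation and to non-convex and full-dimensional type spaces.
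\end{abstract}

\section{Introduction}

A principal who wants to learn an agent's valuation or belief must arrange rewards so that honesty is the agent's best option. Frongillo and Kash~\cite{FK} treat mechanisms, scoring rules, and several hybrids of the two in a single model. An agent of type $t\in\T$ who reports $t'$ earns a score $\A(t',t)$ which is affine in $t$. Their main theorem states that $\A$ is truthful if and only if
\begin{equation}\label{eq:FK}
\A(t',t)=G(t')+d_{t'}(t-t')
\end{equation}
for a convex function $G$ with subgradients $d_t\in\partial G(t)$.

To apply this theorem, one must know which families $d$ consist of subgradients. A designer usually starts from $d$, which for a mechanism is the allocation rule. Its values must lie in some set $\X$ of feasible allocations, and $G$ is unknown. The general tests involve every finite cycle of types, or the integral of $d$ around triangles. Saks and Yu~\cite{SY} proved that when $\T$ is convex and $\X$ is finite, it is enough to check \emph{weak monotonicity}, an inequality for each pair of types. For infinite $\X$ this can fail: rotation of the plane through a right angle is weakly monotone, but it is not a gradient.

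We show that the dividing line is set by area. A weakly monotone rule can circulate around a triangle of types only if the allocations it uses cover positive area, as seen from the plane of that triangle. Conversely, every set of positive area, however scattered, permits as much circulation as a rotation covering the same area.

\subsection{Our Contribution}

Our main theorem (Theorem~\ref{thm:main}) describes the truthful real-valued scores on a convex type space by conditions on $d$ alone: weak monotonicity, and symmetry of a derivative almost everywhere. It determines exactly the sets $\X$ for which the second condition can be dropped, and for every other $\X$ it gives the exact worst-case failure of path independence. No continuity, boundedness, or measurability is assumed.

\subsubsection{Mechanism Design}

We obtain the Saks--Yu theorem for its full range of allocation sets. We also study a fixed type space in $\R^n$ with non-empty interior, bounded if $n\ge3$. There, for allocation sets of $\sigma$-finite area, weak monotonicity suffices if and only if $\X$ contains no positive-area piece of a $C^2$ surface. We show by example that $\sigma$-finiteness is needed (Theorem~\ref{thm:full}). In the plane, we determine how far convexity of the type space can be relaxed (Corollary~\ref{cor:nonconvex}).

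\subsubsection{Property Elicitation}

Question~1 of~\cite{FK} asks for all the ways to elicit a given property. For properties with countably many reports, or with level sets of codimension at most one, we show that the answer is a system of linear inequalities, each involving two reports (Theorem~\ref{thm:prop}).

\subsection{Related Work}

The form~\eqref{eq:FK} unifies the scoring rule characterization of Gneiting and Raftery~\cite{GR} with characterizations from mechanism design. Rochet~\cite{Rochet} showed that implementability is equivalent to cyclic monotonicity. On convex domains, M\"uller, Perea, and Wolf~\cite{MPW} reduced this to weak monotonicity and path independence, and Archer and Kleinberg~\cite{AK} to local versions of these. For smooth rules the symmetric Jacobian condition is classical; see~\cite{MM}.

The sufficiency of weak monotonicity was established for finite allocation sets in~\cite{Bik,SY}. Ashlagi et al.~\cite{ABHM} characterized the domains on which it holds for all finite-valued randomized rules, in terms of convexity of the closure. Later extensions to other domains~\cite{KL} and to nonlinear valuations~\cite{BMN,KK} retain the finite range. Carbajal and M\"uller~\cite{CM} allow infinite allocation sets, under a richness condition on the domain. We know of no earlier characterization of the admissible allocation sets.

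For properties, finite report sets are treated in~\cite{LS} and continuous real-valued properties in~\cite{LPS,Stein}. First-order conditions for smooth scores go by the name of Osband's principle~\cite{FZ}.

Our tools come from analysis. Alberti and Ambrosio~\cite{AA} develop the fine structure of monotone maps. The almost-everywhere test in Theorem~\ref{thm:main}(1) can also be derived from that theory together with Alberti's rank-one theorem~\cite{Alb93}. We give a short direct proof, and regard parts (2) and (3) as the main contribution. Lemma~\ref{lem:dual} is a planar, non-symmetric form of Serre's determinant inequality~\cite{Serre}. A closely related sharp inequality for pairs of planar vector fields is due to De Philippis and Pigati~\cite{DP}; see also the earlier work cited there. Our proof adapts Gromov's proof of the isoperimetric inequality~\cite{MS}, which uses Knothe's map~\cite{Knothe}.

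\subsection{Notation}

Throughout, $\V$ is a real vector space and $\V^*$ is the space of linear maps $\V\to\R$. We identify $(\R^n)^*$ with $\R^n$. For $X\subseteq\R^2$, we write $|X|$ for the \emph{inner} area of $X$, the supremum of the areas of its compact subsets. We write $\Hs^k$ for Hausdorff measure. A \emph{polygon} is compact and convex with non-empty interior.

A map $f$ from a subset of $\R^n$ to $\R^n$ is \emph{monotone} if $(f(t)-f(t'))\cdot(t-t')\ge0$ for all $t,t'$. Its classical pointwise derivative is $Df$, and in the plane $\curl f=\partial_1f_2-\partial_2f_1$. We write $f_\varepsilon=f*\theta_\varepsilon$ for a standard mollification, and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Appendix~\ref{sec:primer} states the facts from analysis that we quote.

\section{Affine Scores}\label{sec:main}

\begin{definition}
An \emph{affine score} on $\T\subseteq\V$ is a function $\A(t',t)=d_{t'}(t)-p(t')$, with \emph{linear parts} $d_{t'}\in\V^*$ and $p(t')\in\R$. It is \emph{truthful} if $\A(t',t)\le\A(t,t)$ for all $t,t'\in\T$. A family $d=\{d_t\}_{t\in\T}$ is \emph{implementable} if it is the family of linear parts of a truthful score. It is \emph{weakly monotone} (WMON) if $(d_t-d_{t'})(t-t')\ge0$ for all $t,t'\in\T$.
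\end{definition}

Let $\T$ be convex and let $d$ be WMON. For $a,b\in\T$ put
\[
I_d(a,b)=\int_0^1 d_{a+s(b-a)}(b-a)\,ds .
\]
The integrand is non-decreasing, so the integral exists and is at least $d_a(b-a)$. Also $I_d(b,a)=-I_d(a,b)$. The \emph{circulation} of $d$ around a triangle $\tau=(a,b,c)\in\T^3$ is
\[
C_d(\tau)=I_d(a,b)+I_d(b,c)+I_d(c,a).
\]
Fixing a base type $t_0$, we define
\[
G_d(t)=I_d(t_0,t),\qquad \A_d(t',t)=G_d(t')+d_{t'}(t-t').
\]

For incentives within the triangle $\tau$, an allocation $x\in\V^*$ matters only through the two numbers
\[
\pi_\tau(x)=\bigl(x(b-a),\,x(c-a)\bigr).
\]
Accordingly, the \emph{section} of $d$ over $\tau$ is the map
\[
f_\tau(z)=\pi_\tau\bigl(d_{a+z_1(b-a)+z_2(c-a)}\bigr),\qquad z\in\Delta=\conv\{0,e_1,e_2\}\subset\R^2 .
\]
It is monotone, hence differentiable almost everywhere (Fact~\ref{f:monotone}), and $\oint_{\partial\Delta}f_\tau=C_d(\tau)$.

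\begin{definition}
A WMON family is \emph{irrotational} if $\curl f_\tau=0$ almost everywhere, for each $\tau\in\T^3$. A set $\X\subseteq\V^*$ is \emph{thin} over $\T$ if $|\pi_\tau\X|=0$ for each $\tau\in\T^3$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\T\subseteq\V$ be convex and let $\X\subseteq\V^*$ be non-empty.
\begin{enumerate}
\item An affine score $\A$ with linear parts $d$ is truthful if and only if $d$ is WMON and irrotational and $\A-\A_d$ is constant. If $\T\subseteq\R^n$ has non-empty interior, a WMON family is irrotational if and only if the derivative of $t\mapsto d_t$ is symmetric almost everywhere.
\item For every $\tau\in\T^3$,
\[
\sup_d\,|C_d(\tau)|=\sqrt{2\,|\pi_\tau\X|},
\]
where $d$ ranges over the WMON families on $\conv(\tau)$ with values in $\X$.
\item $\X$ is thin over $\T$ if and only if, on every convex subset of $\T$, every WMON family with values in $\X$ is implementable. In that case, the truthful scores with linear parts in $\X$ are exactly the scores $\A_d+c$, where $c\in\R$ and $d$ is a WMON family with values in $\X$.
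\end{enumerate}
\end{theorem}

The proof reduces everything to the plane. It uses three results proved independently in Section~\ref{sec:plane}: continuity of line integrals (Lemma~\ref{lem:cont}), Green's formula for monotone maps (Lemma~\ref{lem:green}), and the formula for the largest circulation (Theorem~\ref{thm:plane}).

\begin{proof}
We begin with the known criterion of~\cite{MPW,FK}. Suppose $\A$ is truthful and put $G(t)=\A(t,t)$. Then
\[
d_{t'}(t-t')\le G(t)-G(t')\le d_t(t-t').
\]
Thus $d$ is WMON, and Riemann sums give $I_d(a,b)=G(b)-G(a)$. So all circulations vanish and $\A=\A_d+G(t_0)$. Conversely, every WMON family satisfies
\begin{equation}\label{eq:gain}
\A_d(t',t)-\A_d(t,t)=I_d(t_0,t')+d_{t'}(t-t')+I_d(t,t_0)\le C_d(t_0,t',t),
\end{equation}
so $\A_d$ is truthful if all circulations vanish.

(1) If $d$ is irrotational, all circulations vanish by Lemma~\ref{lem:green}. If all circulations vanish, the same lemma shows that $\curl f_\tau$ has integral zero over every triangle in $\inte\Delta$, so it is zero almost everywhere. This proves the first statement.

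Now let $\T\subseteq\R^n$ have interior, and write $f(t)=d_t$. If $d$ is irrotational, Fubini's theorem over planes parallel to $e_i$ and $e_j$ gives $\partial_if_j=\partial_jf_i$ almost everywhere. Conversely, let $Df$ be symmetric almost everywhere, and take a triangle in $\inte\T$. By Fubini's theorem, the section over almost every small translate of it has zero curl almost everywhere, so that translate has zero circulation. Lemma~\ref{lem:cont} extends this first to all triangles in $\inte\T$ and then to all triangles in $\T$.

(2) Sections take values in $\pi_\tau\X$, and $|\Delta|=1/2$, so Theorem~\ref{thm:plane} gives the upper bound. If $|\pi_\tau\X|>0$, the vertices of $\tau$ are affinely independent. Any monotone map $\Delta\to\pi_\tau\X$ is then the section of a WMON family on $\conv(\tau)$, obtained by choosing preimages in $\X$ arbitrarily. So Theorem~\ref{thm:plane} gives the lower bound as well.

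(3) Combine (2) with the criterion above.
\end{proof}

\subsection{Mechanisms and Scoring Rules}

For a mechanism, types are valuations $t:\mathcal O\to\R$ and an outcome $o$ is the linear map $t\mapsto t(o)$. For a scoring rule, types are distributions and $d_t$ is the payoff vector for report $t$, up to an additive constant. Linear maps preserve countability, and in finite dimensions they preserve $\Hs^2$-null sets. We therefore have the following in both settings.

\begin{corollary}
A WMON family on a convex type space is implementable if its range is countable, or if $\V=\R^n$ and its range is $\Hs^2$-null.
\end{corollary}

For instance, this covers menus of lotteries made up of countably many rectifiable curves.

The theorem also gives a guarantee when $\X$ is not thin. For two goods with values in $[0,1]^2$ we have $|\pi_\tau\X|\le|\X|$. By~\eqref{eq:gain}, every WMON rule with values in $\X$ then has payments under which no misreport gains more than $\sqrt{2|\X|}$.

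\section{Monotone Maps in the Plane}\label{sec:plane}

\begin{theorem}\label{thm:plane}
For every polygon $P$ and every non-empty $\X\subseteq\R^2$,
\[
\sup\Bigl\{\,\Bigl|\oint_{\partial P}f\Bigr| \;:\; f:P\to\X\text{ monotone}\Bigr\}=2\sqrt{|P|\,|\X|}.
\]
The supremum is attained when $\X$ is compact.
\end{theorem}

\subsection{The Upper Bound}

For a symmetric $2\times2$ matrix $S$ we have $\det(S+\eta J)=\det S+\eta^2$. Hence every $2\times2$ matrix $B$ with $B+B^\top\succeq0$ satisfies
\begin{equation}\label{eq:det}
(B_{21}-B_{12})^2\le4\det B .
\end{equation}
This applies to the derivative of a monotone map, and in higher dimensions to its principal $2\times2$ submatrices. Our first lemma controls the right side of~\eqref{eq:det}.

\begin{lemma}\label{lem:area}
Let $f$ be monotone on an open convex set $U\subseteq\R^n$.
\begin{enumerate}
\item Suppose $f$ is differentiable at $t$, and $(f(z)-f(t))\cdot(z-t')\ge0$ for all $z\in U$. (This holds whenever $f(t')=f(t)$.) Then $Df(t)^\top(t-t')=0$.
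\item If $n=2$ and $E\subseteq U$ is measurable, then $\int_E\det Df\le|f(E)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $z\mapsto(f(z)-f(t))\cdot(z-t')$ is minimized at $t$, where its gradient is $Df(t)^\top(t-t')$. This gives (1). It follows that $f$ is injective on the set where $Df$ exists and is invertible, so (2) follows from Fact~\ref{f:lusin}.
\end{proof}

A monotone map may be discontinuous along an entire segment, and may be unbounded near the boundary of its domain. Its line integrals are nonetheless well behaved.

\begin{lemma}\label{lem:cont}
Let $f$ be monotone on a convex set $\T\subseteq\R^n$, and let $c\in\inte\T$. Then $I_f$ is continuous on $\inte\T\times\inte\T$. Moreover, for all $a,b\in\T$,
\[
I_f\bigl(c+\lambda(a-c),\,c+\lambda(b-c)\bigr)\to I_f(a,b)\quad\text{as }\lambda\uparrow1 .
\]
\end{lemma}

\begin{proof}
In both cases we have sequences $a_k\to a$ and $b_k\to b$. Put $z_k(s)=a_k+s(b_k-a_k)$ and $z(s)=a+s(b-a)$. We claim that $f(z_k(s))$ is bounded in $k$ for each $s\in[0,1]$. In the first case this is local boundedness (Fact~\ref{f:monotone}). In the second, translate so that $c=0$. For $z,w\in\T$ and $\lambda\in[0,1]$, monotonicity gives
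\[
f(\lambda z)\cdot w\le\lambda f(\lambda z)\cdot z+f(w)\cdot(w-\lambda z)\le\lambda f(z)\cdot z+f(w)\cdot(w-\lambda z).
\]
Taking $w=\pm\delta e_i$ for a small $\delta>0$ proves the claim.

By monotonicity, each limit point $y$ of $f(z_k(s))$ satisfies
\[
(s'-s)\,\bigl(f(z(s'))-y\bigr)\cdot(b-a)\ge0\quad\text{for all }s'\in[0,1].
\]
Therefore $f(z_k(s))\cdot(b_k-a_k)\to f(z(s))\cdot(b-a)$ at each $s\in(0,1)$ where the latter function is continuous, which is almost everywhere. The integrands are monotone in $s$ and bounded at $s=0$ and $s=1$, so dominated convergence applies.
\end{proof}

The next lemma shows that the pointwise curl accounts for all of the circulation. Jumps and other singular variation contribute nothing.

\begin{lemma}\label{lem:green}
Let $f$ be monotone on a polygon $P$. On every polygon $P'\subset\inte P$, the function $\curl f$ is integrable and $\oint_{\partial P'}f=\int_{P'}\curl f$. Moreover, if $P_\lambda$ denotes $P$ scaled by $\lambda$ about an interior point, then
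\[
\oint_{\partial P}f=\lim_{\lambda\uparrow1}\int_{P_\lambda}\curl f .
\]
\end{lemma}

\begin{proof}
For small $\varepsilon$, the maps $f_\varepsilon$ are smooth and monotone near $P'$, and are bounded there by a constant $B$. By~\eqref{eq:det} and Lemma~\ref{lem:area},
\[
\int_{P'}(\curl f_\varepsilon)^2\le4\int_{P'}\det Df_\varepsilon\le4\pi B^2 .
\]
By Fact~\ref{f:mollify}, $\curl f_\varepsilon\to\curl f$ almost everywhere. The $L^2$ bound gives uniform integrability, so the convergence also holds in $L^1(P')$. On each edge $[a,b]$ of $P'$, Lemma~\ref{lem:cont} gives
\[
I_{f_\varepsilon}(a,b)=\int\theta_\varepsilon(v)\,I_f(a-v,b-v)\,dv\to I_f(a,b).
\]
Now pass to the limit in Green's formula for $f_\varepsilon$. The last statement follows from the second part of Lemma~\ref{lem:cont}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}, upper bound]
By Lemma~\ref{lem:green}, inequality~\eqref{eq:det}, Cauchy--Schwarz, and Lemma~\ref{lem:area},
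\[
\Bigl|\oint_{\partial P}f\Bigr|\le2\int_P\sqrt{\det Df}\le2\Bigl(|P|\int_P\det Df\Bigr)^{1/2}\le2\sqrt{|P|\,|\X|}.\qedhere
\]
\end{proof}

\subsection{The Lower Bound, via Duality}

Fix a polygon $P$ and a compact set $K\subset\R^2$ of positive area, and let $\kappa=\sqrt{|P|/|K|}$. Equality above calls for a monotone map $P\to K$ with constant curl. Since $K$ may be totally disconnected, the maps into $K$ do not form a convex set. We therefore construct the inverse map, on which the constraints are convex.

Let $\mathcal G\subset L^\infty(\R^2;\R^2)$ be the set of maps with values in $P$. Let $\mathcal M$ be the cone of smooth, compactly supported fields $M:\R^2\to\R^{2\times2}$ with $M+M^\top\succeq0$. We take $\dv M$ row by row, and write $\langle\cdot,\cdot\rangle$ for the Frobenius inner product.

\begin{lemma}\label{lem:dual}
For every $M\in\mathcal M$,
\[
\sup_{g\in\mathcal G}\Bigl(-\int g\cdot\dv M\Bigr)\ge2\Bigl(|P|\int\det M\Bigr)^{1/2}.
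\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and let $a,b$ be the rows of $M'=M+\varepsilon\,\mathrm{Id}$. Then $b_2\ge\varepsilon$ and $\det M'>\det M\ge0$.

We first straighten the flow lines of $b$. Put $\Phi(\xi,s)=(\gamma_\xi(s),s)$, where
\[
\gamma_\xi'(s)=(b_1/b_2)(\gamma_\xi(s),s),\qquad\gamma_\xi(0)=\xi .
\]
As $b_1/b_2$ is smooth with compact support, $\Phi$ is an orientation-preserving diffeomorphism of $\R^2$. The components $(\xi,s)$ of $\Phi^{-1}$ satisfy $b\cdot\nabla\xi=0$ and $b\cdot\nabla s=b_2>0$.

Let $m=\varepsilon+\int\det M$, and let $\nu$ be the standard Gaussian density on $\R^2$. Then
\[
\rho=\frac{(\det M\circ\Phi)\det D\Phi+\varepsilon\nu}{m}
\]
is a smooth positive probability density, with smooth first marginal $\rho_1$. Write $P=\{x:\alpha\le x_1\le\beta,\ l(x_1)\le x_2\le u(x_1)\}$. The Knothe map $k=(k_1(\xi),k_2(\xi,s))$ from $\R^2$ to $P$ is defined by
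\[
\int_\alpha^{k_1}(u-l)=|P|\int_{-\infty}^\xi\rho_1,\qquad
k_2=l(k_1)+\frac{(u-l)(k_1)}{\rho_1(\xi)}\int_{-\infty}^s\rho(\xi,\sigma)\,d\sigma .
\]
It is locally Lipschitz, with $\partial_sk_2>0$ and $\det Dk=|P|\rho$ almost everywhere. Hence $g=k\circ\Phi^{-1}\in\mathcal G$ satisfies, almost everywhere,
\[
b\cdot\nabla g_1=0,\qquad b\cdot\nabla g_2>0,\qquad\det Dg>\frac{|P|}{m}\det M .
\]
So the matrix $Dg\,M'^\top$ is triangular, with positive determinant and one positive diagonal entry. Both diagonal entries are then positive, and the AM--GM inequality for its trace gives
\[
\langle Dg,M\rangle+\varepsilon\dv g\ \ge\ 2\sqrt{\det Dg\,\det M'}\ \ge\ 2\sqrt{|P|/m}\,\det M .
\]
Integrate over a fixed open square containing the support of $M$. The first term gives $-\int g\cdot\dv M$. The second is $O(\varepsilon)$ by the divergence theorem, because $g$ takes values in $P$. Now let $\varepsilon\to0$.
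\end{proof}

\begin{proposition}\label{prop:g}
There is a monotone map $g:\R^2\to P$ such that $Dg-\kappa\one_KJ$ is symmetric and positive semidefinite almost everywhere.
\end{proposition}

\begin{proof}
On $\mathcal G\times\mathcal M$ define
\[
L(g,M)=-\int g\cdot\dv M-\kappa\int_K\langle J,M\rangle .
\]
Since $\langle J,M\rangle=M_{21}-M_{12}$, inequality~\eqref{eq:det} and Cauchy--Schwarz give
\[
\kappa\int_K\langle J,M\rangle\le2\Bigl(|P|\int\det M\Bigr)^{1/2}.
\]
By Lemma~\ref{lem:dual}, $\sup_gL(g,M)\ge0$ for each $M$. The set $\mathcal G$ is convex and weak-$*$ compact, so Fact~\ref{f:minimax} yields a single $g\in\mathcal G$ with $L(g,M)\ge0$ for all $M\in\mathcal M$.

Take $M(z)=\theta_\varepsilon(y-z)B$, where $B$ is a constant matrix with $B+B^\top\succeq0$. We obtain
\[
\bigl\langle Dg_\varepsilon(y)-\kappa(\one_K)_\varepsilon(y)J,\ B\bigr\rangle\ge0 .
\]
Choosing $B=\pm J$ and $B=vv^\top$ shows that $Dg_\varepsilon-\kappa(\one_K)_\varepsilon J$ is symmetric and positive semidefinite. In particular $g_\varepsilon$ is monotone. Hence $g$ is monotone, with values in $P$, on its set of Lebesgue points. Extend it from that set to a monotone map on $\R^2$ by Fact~\ref{f:monotone}.

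For any $y$ we have $g(y)\cdot v\le g(y+v)\cdot v\le\max_{x\in P}x\cdot v$ for almost every $v$, so $g(y)\in P$. Finally, Fact~\ref{f:mollify} gives the claim about $Dg$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}, lower bound]
By the definition of inner area, it suffices to attain the bound when $\X=K$ is compact with positive area. Take $g$ from Proposition~\ref{prop:g}, and let $E$ be the set of points of $K$ at which its conclusion holds. On $E$ we have $\det Dg\ge\kappa^2$. By Lemma~\ref{lem:area}, $g$ is injective on $E$, and for every $E'\subseteq E$ of full measure,
\begin{equation}\label{eq:fill}
|P|=\kappa^2|K|\le\int_{E'}\det Dg\le|g(E')|\le|P| .
\end{equation}
Thus $\det Dg=\kappa^2$ almost everywhere on $E$, and $g(E')$ has full measure in $P$.

In particular $g(E)$ is dense in $P$. For each $t\in P$, choose a convergent sequence $y_k\in E$ with $g(y_k)\to t$, taking it constant if $t\in g(E)$. Put $f(t)=\lim y_k\in K$. The monotonicity inequality passes to limits, so $f:P\to K$ is monotone. Also $f\circ g$ is the identity on $E$.

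Almost every $y\in E$ is a density point of $E$. By Lemma~\ref{lem:area}(2), $f$ is differentiable at $g(y)$ for almost every $y\in E$. At such points the chain rule gives $Df(g(y))=Dg(y)^{-1}$. A matrix with antisymmetric part $\kappa J$ and determinant $\kappa^2$ has an inverse with antisymmetric part $-J/\kappa$. By~\eqref{eq:fill}, we conclude that $\curl f=-2/\kappa$ almost everywhere on $P$. Lemma~\ref{lem:green} now gives
\[
\Bigl|\oint_{\partial P}f\Bigr|=\frac{2|P|}{\kappa}=2\sqrt{|P|\,|K|}.\qedhere
\]
\end{proof}

\subsection{Non-Convex Type Spaces}

For finite allocation sets, it is enough that $\T$ have convex closure~\cite{ABHM}. For countable sets it is not, as rotation on $\mathbb Q^2$ shows. In the plane, Proposition~\ref{prop:g} yields the exact additional requirement.

\begin{corollary}\label{cor:nonconvex}
Suppose the closure of $\T\subseteq\R^2$ is convex, with interior $U\ne\emptyset$. Every WMON family on $\T$ with Lebesgue-null range is implementable if and only if $|U\setminus\T|=0$.
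\end{corollary}

\begin{proof}
Suppose $|U\setminus\T|=0$, and let $f$ be monotone on $\T$ with null range. Extend $f$ monotonically to $\T\cup U$. If $\det Df>0$ on a set of positive area, then by Fact~\ref{f:lusin}, $f$ is bi-Lipschitz on a compact $E\subset U$ of positive area. Then $E\cap\T$ is null, so $|U\setminus\T|>0$, a contradiction. Hence $\curl f=0$ almost everywhere, by~\eqref{eq:det}.

By Theorem~\ref{thm:main}(1), $f|_U$ is a selection of subgradients of a convex function $G$. Extend $G$ to $\overline U$ by lower semicontinuous closure. Its boundary values are then limits along segments from $U$~\cite[Theorem~7.5]{Rock}. For $t\in\T$ and $z\in U$ we get
\[
G(z)-G(t)=I_f(t,z)\ge f(t)\cdot(z-t),
\]
and in particular $G(t)$ is finite. Letting $z$ tend along a segment to any $t'\in\T$ shows that~\eqref{eq:FK} is truthful.

Conversely, let $K\subseteq U\setminus\T$ be compact with positive area, and take $g$ and $E$ as in the preceding proof. By Lemma~\ref{lem:area}(1), $g(\T)$ is disjoint from $g(E)$, so it is null by~\eqref{eq:fill}. Suppose $g|_\T$ were implementable. Then it would be a selection of subgradients of a finite convex function $G$ on $\conv(\T)\supseteq U$. Since $\T$ is dense in $U$ and $g$ is continuous almost everywhere, $g=\nabla G$ almost everywhere on $U$. Fact~\ref{f:mollify} would give $\curl g=0$ almost everywhere on $U$, whereas $\curl g=2\kappa$ on $E$.
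\end{proof}

\section{Property Elicitation}

A \emph{property} $\Gamma:\T\rightrightarrows\Rep$ assigns a non-empty set of correct reports to each type. We assume that each level set $\Gamma_r=\{t:r\in\Gamma(t)\}$ is non-empty, and we fix choices $t_r\in\Gamma_r$ and $r_t\in\Gamma(t)$. A score $\A(r,t)=\varphi(r)(t)-p(r)$, with $\varphi(r)\in\V^*$, \emph{elicits} $\Gamma$ if $\Gamma(t)=\operatorname{argmax}_r\A(r,t)$ for all $t$.

The characterization in~\cite{FK} asks that $\varphi$ match reports with subgradients of some convex function. Theorem~\ref{thm:main} lets us eliminate that unknown function.

\begin{theorem}\label{thm:prop}
Let $\T$ be convex and put $d_t=\varphi(r_t)$. Then $\A$ elicits $\Gamma$ if and only if the following hold.
\begin{enumerate}
\item[(a)] For all $r$ and $t$, we have $r\in\Gamma(t)$ if and only if $(\varphi(r)-\varphi(r'))(t-t')\ge0$ for all $r'\in\Rep$ and $t'\in\Gamma_{r'}$.
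\item[(b)] The family $d$, which is WMON by (a), is irrotational.
\item[(c)] $\A(r,t)=c+G_d(t_r)+\varphi(r)(t-t_r)$ for a constant $c$.
\end{enumerate}
Condition (b) follows from (a) if $\Rep$ is countable. It also follows from (a) if $\T\subseteq\R^n$ has non-empty interior and almost every type lies in a level set of affine dimension at least $n-1$.
\end{theorem}

\begin{proof}
When $d$ is implementable, any $x\in\V^*$ satisfies
\begin{equation}\label{eq:related}
x\in\partial G_d(t)\iff(x-d_{t'})(t-t')\ge0\ \text{ for all }t'\in\T .
\end{equation}
The forward direction adds two subgradient inequalities. For the reverse, integrate $d_{t+s(t'-t)}(t'-t)\ge x(t'-t)$ over $s\in(0,1]$.

We claim that either side of the theorem implies three things: $d$ is implementable, (c) holds, and $\varphi(r)\in\partial G_d(t)$ whenever $r\in\Gamma(t)$. If $\A$ elicits $\Gamma$, apply Theorem~\ref{thm:main}(1) to the truthful score $\A(r_{t'},t)$. This gives (b) and $\max_r\A(r,t)=c+G_d(t)$, from which the claim follows. If (a)--(c) hold, the claim follows from Theorem~\ref{thm:main}(1) and~\eqref{eq:related}.

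Given the claim, $\A(r,\cdot)$ is an affine support of $c+G_d$ with slope $\varphi(r)$. It touches at $t$ exactly when $\varphi(r)\in\partial G_d(t)$, and it does so for $r=r_t$. Thus $r$ is optimal at $t$ if and only if $\varphi(r)\in\partial G_d(t)$. By~\eqref{eq:related} and the claim, this is equivalent to the inequalities in (a). Hence (a) says precisely that $\A$ elicits $\Gamma$.

For countable $\Rep$, (b) follows from Theorem~\ref{thm:main}(3). In the last case, let $f(z)=d_z$ be differentiable at an interior type $t\in\Gamma_r$, where $\dim\Gamma_r\ge n-1$. By (a),
\[
(f(z)-\varphi(r))\cdot(z-t')\ge0\quad\text{for all }z\in\T,\ t'\in\Gamma_r .
\]
Taking $t'=t$ and using continuity at $t$ gives $\varphi(r)=f(t)$. Lemma~\ref{lem:area}(1) then shows that $Df(t)$ has rank at most one. By~\eqref{eq:det}, it is symmetric.
\end{proof}

\section{Full-Dimensional Type Spaces}

Theorem~\ref{thm:main}(3) concerns all convex type spaces, including planar ones. On a type space with interior in $\R^n$, monotonicity is more restrictive, and it suffices for more allocation sets. Call $\X\subseteq\R^n$ \emph{$C^k$-thin} if every compact subset of $\X$ lying in a two-dimensional $C^k$ submanifold is $\Hs^2$-null.

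\begin{theorem}\label{thm:full}
Let $n\ge2$, and let $\T\subseteq\R^n$ be convex with non-empty interior, and bounded if $n\ge3$. Say that \emph{WMON suffices} for $\X\subseteq\R^n$ if every monotone map $\T\to\X$ is implementable.
\begin{enumerate}
\item If $\X$ is $C^1$-thin, then WMON suffices.
\item If WMON suffices, then $\X$ is $C^2$-thin.
\item If $\X$ has $\sigma$-finite $\Hs^2$ measure, then WMON suffices if and only if $\X$ is $C^2$-thin. In particular, for $n=2$ it suffices if and only if $|\X|=0$.
\item For $n=3$, the converses of (1) and (2) are both false.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Let $f:\T\to\X$ be monotone and not implementable. By Theorem~\ref{thm:main}(1), after relabeling coordinates, there is a set $E$ of positive volume on which $f$ is differentiable and $\partial_1f_2\ne\partial_2f_1$. By~\eqref{eq:det}, the upper left $2\times2$ block of $Df$ is invertible on $E$.

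Some plane parallel to $e_1$ and $e_2$ meets $E$ in positive area. Apply Fact~\ref{f:lusin} in this plane, and restrict to a small disc about a density point. We obtain a compact $E'\subseteq E$ of positive area on which $f$ agrees with a bi-Lipschitz $C^1$ embedding of the disc. The set $f(E')$ shows that $\X$ is not $C^1$-thin.
\end{proof}

\begin{proof}[Proof of (2)]
We again construct an inverse map, this time by Perron's method. Suppose $\X$ is not $C^2$-thin, and write $y=(y',y'')\in\R^2\times\R^{n-2}$. After rotating both types and allocations, $\X$ contains a set
\[
K=\{(y',q(y')):y'\in K'\},
\]
where $K'$ is compact with positive area and $q$ is $C^2$ with compact support. Take the field $w$ given by Fact~\ref{f:uy} for $K'$. For a large constant $L$, put
\[
h_0(y')=w(y')+Ly',\qquad h(y)=(h_0(y'),0).
\]
Then $h_0$ is monotone and bi-Lipschitz. Let $\Lambda$ be the Lipschitz constant of $h$, and let $C=\conv(K)$.

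\emph{Step 1: an envelope.} Call $\psi:C\to\R$ \emph{admissible} if it is lower semicontinuous, $\psi\le0$ on $K$, and $s\mapsto\psi(y_s)+I_h(y,y_s)$ is convex along each segment $y_s=y+s(z-y)$ in $C$. The function $\|y''-q(y')\|=\max_{\|e\|\le1}e\cdot(y''-q(y'))$ becomes convex after adding a multiple of $\|y'\|^2$, so it is admissible for large $L$.

If $\psi$ is admissible, then $\psi+\Lambda\|\cdot\|^2/2$ is convex, and so is at most $\max_K\Lambda\|\cdot\|^2/2$. The supremum $\phi$ of all admissible functions is therefore finite and admissible. It vanishes on $K$, and $\phi(y)\ge\|y''-q(y')\|$.

\emph{Step 2: a monotone correspondence.} For $t\in\R^n$, let $S_t$ be the set of $y\in C$ such that
\begin{equation}\label{eq:St}
\phi(z)-\phi(y)+I_h(y,z)\ge t\cdot(z-y)\quad\text{for all }z\in C .
\end{equation}
Adding two such inequalities shows that every selection from $t\mapsto S_t$ is monotone. By convexity along segments, \eqref{eq:St} is a condition on directional derivatives at $y$. It is equivalent to $t-h(y)+\Lambda y\in\partial u(y)$, where $u=\phi+\Lambda\|\cdot\|^2/2$ on $C$ and $u=+\infty$ elsewhere. Thus $S_t$ is the fixed point set of the continuous map
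\[
y\mapsto(\mathrm{Id}+\partial u)^{-1}\bigl(y+t-h(y)+\Lambda y\bigr)
\]
from $C$ to $C$. It is compact, and non-empty by Brouwer's theorem.

\emph{Step 3: $S_t$ meets $K$ whenever $\|t''\|<1$.} Let $y$ be a point of $S_t$ of largest norm. If $y'\in K'$, take $z=(y',q(y'))$ in~\eqref{eq:St}. As $I_h(y,z)=0$, we get $\|y-z\|\le\phi(y)\le\|t''\|\,\|y-z\|$, so $y=z\in K$.

Suppose instead that $y'\notin K'$. Then $h=\nabla H$ on an open ball $B$ of some radius $3r$ about $y$, disjoint from $K$. The function $v(z)=\phi(z)+H(z)-t\cdot z$ is convex on $C\cap B$. It is minimized at $y$, and all its minimizers lie in $S_t$. Put
\[
\ell(z)=y\cdot(z-y)+r^2/4,\qquad W=\{z\in C:r\le\|z-y\|\le2r\}.
\]
For $z\in S_t$, the choice of $y$ gives $y\cdot(z-y)\le-\|z-y\|^2/2$. So the compact set $W\cap\{\ell\ge0\}$ contains no minimizer of $v$. By lower semicontinuity, $v(y)+\varepsilon\ell\le v$ on $W$ for some $\varepsilon>0$.

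Now modify $\phi$ within distance $2r$ of $y$ by replacing $v$ with $\max\{v,\,v(y)+\varepsilon\ell\}$. Nothing changes on $W$, and convexity on a segment is a local property, so the result is admissible. It exceeds $\phi$ at $y$, a contradiction.

\emph{Step 4: circulation.} For $y\in K$ we have $y\in S_{h(y)}$, because $\phi\ge0=\phi(y)$ and $h$ is monotone. We may therefore select $f(t)\in S_t\cap K$ on the slab $\{\|t''\|<1\}$ so that $f(h(y))=y$ on $K$. The monotone planar map $f_0(t')=f(t',0)'$ satisfies $f_0\circ h_0=\mathrm{Id}$ on $K'$. By the chain rule at density points, $Df_0\circ h_0=(Dh_0)^{-1}$ almost everywhere on $K'$. Hence $\curl f_0\ne0$ on a set of positive area.

By Lemma~\ref{lem:green}, there are arbitrarily small triangles in $\R^2\times\{0\}$ around which $f$ has non-zero circulation. Some copy $\alpha\T+\beta$, with $\alpha>0$, lies in the slab and contains such a triangle. (For $n=2$ the slab is the whole plane.) The map $t\mapsto f(\alpha t+\beta)$ is monotone on $\T$ and is not implementable.
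\end{proof}

\begin{proof}[Proof of (3)]
For $n=2$ this follows from (1) and (2). Let $n\ge3$, and take $f$ and $E$ as in the proof of (1). We must show that $\X$ is not $C^2$-thin. By Fact~\ref{f:lusin}, we may assume that $E$ is compact and that $f$ and $Df$ agree on $E$ with a $C^1$ map and its derivative.

For $t\in E$ let $F_t=\{p\in E:f(p)=f(t)\}$. Let $E_0$ be the set of $t$ for which $F_t$ has affine dimension less than $n-2$. It is Borel, since $E\setminus E_0$ is $\sigma$-compact. By the first part of Fact~\ref{f:coarea}, almost every fiber of $(f_1,f_2)$ meets $E_0$ in a countable union of sets $F_t$, each of which is $\Hs^{n-2}$-null. By the second part, $E_0$ is null.

Apply the proof of (1) to $E\setminus E_0$. We get a compact $E'\subseteq E\setminus E_0$ and a constant $c$ such that $\Hs^2(f(E'))>0$ and $\|s-t\|\le c\|f(s)-f(t)\|$ on $E'$. For $s,t\in E'$ and $p\in F_t$, monotonicity between $s$ and $p$ gives
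\[
(p-t)\cdot(f(s)-f(t))\le(s-t)\cdot(f(s)-f(t))\le c\|f(s)-f(t)\|^2 .
\]
Define
\[
u(y)=\sup_{t\in E',\,p\in F_t}\Bigl\{c\|y\|^2-c\|y-f(t)\|^2+(p-t)\cdot(y-f(t))\Bigr\}.
\]
The functions in braces are affine with bounded coefficients, so $u$ is finite and convex. At $y=f(s)$ each of them is at most $c\|y\|^2$, with equality when $t=s$. Hence $\partial u(f(s))$ contains a translate of $F_s$ and has dimension at least $n-2$. By Fact~\ref{f:alberti}, some $C^2$ surface contains a compact subset of $f(E')$ of positive $\Hs^2$ measure.
\end{proof}

\begin{proof}[Proof of (4)]
Let $N_1=100$ and $N_{j+1}=N_j^6$. For $p\in\R$ and $z\in[0,1)$ put
\[
Y(p,z)=\sum_{j\ge1}N_j^{-3/2}\Bigl(2\lfloor N_jz\rfloor+(-1)^{\lfloor N_jz\rfloor}\sin(N_jp)\Bigr).
\]
This function is non-decreasing in $z$ and $C^1$ in $p$. Let $\X_z=\{(y,Y(y_1,z)):y\in\R^2\}$ and $\X=\bigcup_z\X_z$. We show that WMON does not suffice for $\X$, although $\X$ is $C^2$-thin. This refutes the converse of (2). Each $\X_z$ is then a $C^2$-thin $C^1$ surface, which by (3) refutes the converse of (1).

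\emph{WMON does not suffice.} Let $W(p,z)=\int_0^zY(p,\zeta)\,d\zeta$. Since $\bigl|\int_0^z(-1)^{\lfloor N_j\zeta\rfloor}d\zeta\bigr|\le1/N_j$, the function $W$ is $C^2$ in $p$, with $|\partial_p^2W|\le\sum_jN_j^{-1/2}<1/2$. So $w(y,z)=\|y\|^2/2-W(y_1,z)$ is strongly convex in $y\in\R^2$ and concave in $z$. Adding the four subgradient inequalities at two points shows that
\[
(y,z)\mapsto\bigl(\nabla_yw(y,z),\,Y(y_1,z)\bigr)
\]
is monotone. It remains so after $Jy$ is added to the first component.

For fixed $z$, the map $y\mapsto\nabla_yw(y,z)+Jy$ is $C^1$ and strongly monotone, hence a diffeomorphism of $\R^2$. Let $y(x,z)$ be its inverse. Then
\[
f(x,z)=\bigl(y(x,z),\,Y(y_1(x,z),z)\bigr)
\]
is a monotone map $\R^2\times[0,1)\to\X$. Its horizontal sections have a non-symmetric derivative everywhere. Restricting $f$ to a scaled translate of $\T$ gives a rule which is not implementable.

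\emph{$\X$ is $C^2$-thin.} Fix $j$ and write $N=N_j$. For $z\in[k/N,(k+1)/N)$, the first $j$ terms of $Y$ do not depend on $z$. The sum of the others differs from a constant by at most $\sum_{i>j}3N_i^{-1/2}/N\le6N^{-4}$. So $\X$ lies within vertical distance $6N^{-4}$ of $N$ graphs $y_3=Y_k(y_1)$, where each $Y_k$ is $1$-Lipschitz and
\[
Y_k''(p)=\pm N^{1/2}\sin(Np)+O(N^{1/12}).
\]

Let $\psi$ be $C^2$ on a compact interval. Discard the set where $|\sin(Np)|\le N^{-1/4}$, which has length $O(N^{-1/4})$. This leaves $O(N)$ intervals, on which $|(\psi-Y_k)''|\ge N^{1/4}/2$ for large $j$. In each of them, the set where $|\psi-Y_k|\le6N^{-4}$ has length $O\bigl((N^{-4}/N^{1/4})^{1/2}\bigr)=O(N^{-17/8})$. Summing over the intervals and over $k$ gives $O(N^{-1/8})$, which tends to zero as $j\to\infty$. By Fubini's theorem, every compact subset of $\X$ lying in a $C^2$ graph $y_3=\psi(y_1,y_2)$ is $\Hs^2$-null.

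Finally, near a point with a vertical tangent plane, a $C^2$ surface is foliated by curves with $|dy_1/dy_3|\le1/2$. Along such a curve, $y_3-Y_k(y_1)$ increases at rate at least $1/2$. The curve therefore meets $\X$ in length $O(N\cdot N^{-4})$, which also tends to zero.
\end{proof}

\section{Discussion}

On convex type spaces, the gap between weak monotonicity and the subgradient condition in~\eqref{eq:FK} is measured exactly by the areas of the planar projections of the allocation set. The finiteness assumption in the Saks--Yu theorem matters only because it makes these areas zero.

Some cases remain open. For a fixed full-dimensional type space with $n\ge3$, our criterion is exact only when the type space is bounded and the allocation set has $\sigma$-finite area. Theorem~\ref{thm:full}(4) rules out the two most natural candidates for a general criterion. We have treated non-convex type spaces only in the plane, and we have not treated scores taking the value $-\infty$, which~\cite{FK} allows. Finally, for general vector-valued properties, condition (b) of Theorem~\ref{thm:prop} is a real constraint. We do not know how to tell from the level sets alone whether (a) and (b) can be met together.

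\appendix
\section{Analysis Primer}\label{sec:primer}

\begin{fact}[Minty, Mignot; see~\cite{AA,Mignot}]\label{f:monotone}
A monotone map on $S\subseteq\R^n$ extends to a monotone map on $S\cup\inte\conv(S)$. A monotone map on an open convex set is locally bounded and differentiable almost everywhere.
\end{fact}

\begin{fact}[{\cite[3.1.8, 3.1.16, 3.2.3]{Fed}}]\label{f:lusin}
Let a map $f$ from an open subset of $\R^k$ to $\R^n$ be differentiable at each point of a measurable set $E$. Up to a null set, $E$ is a countable disjoint union of compact sets, on each of which $f$ and $Df$ agree with a $C^1$ map and its derivative. If $k=n=2$ and $f$ is injective on $E$, then $\int_E|\det Df|\le|f(E)|$.
\end{fact}

\begin{fact}\label{f:mollify}
If a locally integrable map $f$ is differentiable at $t$, then $Df_\varepsilon(t)\to Df(t)$.
\end{fact}

To see this, subtract the first-order expansion at $t$. The remainder is $o(\varepsilon)$ on the ball of radius $\varepsilon$, while $\int\|\nabla\theta_\varepsilon\|=O(1/\varepsilon)$.

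\begin{fact}[\cite{Sion}]\label{f:minimax}
Let $\mathcal G$ and $\mathcal M$ be convex subsets of topological vector spaces, with $\mathcal G$ compact. If $L:\mathcal G\times\mathcal M\to\R$ is affine and continuous in each variable, then $\max_g\inf_ML=\inf_M\max_gL$.
\end{fact}

\begin{fact}[\cite{Uy}]\label{f:uy}
If $K'\subset\R^2$ is compact with positive area, there is a Lipschitz map $w:\R^2\to\R^2$ which is smooth and curl-free off $K'$, and has $\curl w\ne0$ on a subset of $K'$ of positive area.
\end{fact}

Uy's theorem provides a bounded, non-constant Lipschitz function $F:\mathbb C\to\mathbb C$ which is holomorphic off $K'$. By Weyl's lemma and Liouville's theorem, $\bar\partial F$ does not vanish almost everywhere. The field $w=(\operatorname{Re}F,-\operatorname{Im}F)$ has curl $-2\operatorname{Im}\bar\partial F$, so either $F$ or $iF$ gives the stated form.

\begin{fact}[{\cite[2.10.25, 3.2.11]{Fed}}]\label{f:coarea}
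If $Y\subseteq\R^n$ has $\sigma$-finite $\Hs^2$ measure, then almost every point of $\R^2$ has countably many preimages in $Y$ under a coordinate projection. If a $C^1$ map $\R^n\to\R^2$ has rank two on a Borel set $E$, and almost all of its fibers meet $E$ in $\Hs^{n-2}$-null sets, then $E$ is null.
\end{fact}

\begin{fact}[\cite{Alb94}]\label{f:alberti}
If $u:\R^n\to\R$ is convex and $n\ge3$, then $\{y:\dim\partial u(y)\ge n-2\}$ is covered, up to an $\Hs^2$-null set, by countably many two-dimensional $C^2$ submanifolds.
\end{fact}

\end{document}
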